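\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{algorithm,algorithmic}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}

\begin{document}
\title{Moat-Based Approximation Algorithm for the Uncrossable $k$-Set Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We extend the logarithmic guarantee for $k$-Set Cover to every uncrossable family of cuts. The task is to choose weighted sets of size at most $k$ so that each cut of the family is split by a chosen set. Special cases include weighted $k$-Set Cover, and Steiner forest and connectivity augmentation in hypergraphs and node-weighted graphs. Our deterministic algorithm grows moats, greedily buys sets that merge them, and completes the cover by reverse deletion. Its ratio against the natural linear program is less than $\ln k+3.7$. Earlier ratios for this class were linear in $k$ or grew with the size of the instance. Unless P${}={}$NP, our ratio is optimal up to an additive $O(\ln\ln k)$. For node-weighted Steiner forest with $t$ terminals and maximum degree $\Delta$ we obtain $\ln\min\{\Delta,t\}+3.7$, where the best previous ratio in terms of $t$ was $1.6103\ln t$.
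\end{abstract}

\section{Introduction}

Let $U$ be a finite universe, and let $\cS$ be a collection of subsets of $U$, each of size at most $k$ and with a weight $w(S)\geq 0$. Let $\cF$ be a family of nonempty proper subsets of $U$, which we call \emph{cuts}. We assume that $\cF$ is \emph{uncrossable}: for all $A,B\in\cF$,
\[
A\cap B,\ A\cup B\in\cF \qquad\text{or}\qquad A\setminus B,\ B\setminus A\in\cF .
\]
A set $S$ \emph{splits} $A$ if it has an element in $A$ and an element outside $A$. A \emph{cover} is a sub-collection of $\cS$ that splits every cut. The \emph{Uncrossable $k$-Set Cover} problem asks for a cover of minimum weight.

When the cuts are the singletons, this is weighted $k$-Set Cover (add a dummy element to each set of size one). The greedy algorithm then has ratio $H_k=1+\frac12+\cdots+\frac1k$, also against the linear programming relaxation \cite{johnson,lovasz,chvatal}. Trevisan \cite{trevisan} shows that a ratio of $\ln k-O(\ln\ln k)$ is NP-hard to reach. Much work has gone into the window between these bounds. For unit weights, matching, semi-local search and set packing \cite{duh,levin,ack} lead to the ratio $H_k-0.6402+\Theta(1/k)$ of F\"urer and Yu \cite{fy}. For general weights, see Gupta, Lee and Li \cite{gll}.

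When $k=2$, the problem is the basic problem of primal-dual network design. It contains Steiner forest and the augmentation step of survivable network design, and it has a 2-approximation \cite{akr,gw,wgmv}.

Much less is known when large sets and connectivity occur together. The primal-dual method and iterated rounding give ratios linear in $k$ \cite{zni,cr}. The alternative is to view each set as a weighted vertex and use spider decompositions, which gives ratios that grow with the number $t$ of terminals. Klein and Ravi \cite{kr} obtain $2\ln t$ for node-weighted Steiner forest. Guha and Khuller \cite{gk} obtain $1.6103\ln t$, and $(1.35+\epsilon)\ln t$ for trees by using matchings. Nutov \cite{nutov} obtains $3H_n$ for uncrossable families on $n$ vertices. A recent account is given in \cite{klly}. The lower bounds, on the other hand, are those of Set Cover. An analogue of the $H_k$ bound is known when all elements have to be connected \cite{wolsey,baudis}. For Steiner forest we are not aware of an earlier ratio $o(k)$ that is independent of the size of the instance.

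The purpose of this paper is to show that connectivity adds only a constant to the greedy ratio of $k$-Set Cover. We give an algorithm, called MGR, whose ratio for every uncrossable family is
\[
\rho_k=\ln(k-1)+3+\ln 2<\ln k+3.7 .
\]
This determines the approximability of the whole class up to an additive $O(\ln\ln k)$. In particular, it gives the optimal leading constant for node-weighted Steiner forest, in terms of both the maximum degree and the number of terminals. Table~\ref{tab} in the Appendix compares this and further consequences with earlier results. We do not narrow the window for $k$-Set Cover itself. We show that this window, widened by a constant, also contains the threshold of the general problem.

The algorithm runs a moat-growing process once and records the moats. Any collection of sets merges some of the recorded moats into groups. Our main observation is that \emph{every} collection can be completed to a cover at a cost of at most twice the number of groups, integrated over time. This quantity can be reduced greedily, in the same way as the number of uncovered elements in Set Cover.

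Moat growing, laminar witness families and reverse deletion are taken from Williamson, Goemans, Mihail and Vazirani \cite{wgmv}. The greedy analysis follows Wolsey \cite{wolsey} and the relative greedy method of Zelikovsky \cite{zel}. The idea of valuing a component by the moat growth it saves appears, for edge-weighted Steiner forest, in \cite{ahmadi,gt}. What we add is a growth rule under which a set is charged once however many moats touch it, and the completion bound for arbitrary collections of sets.

Section 2 describes the algorithm and states the results. Section 3 proves the completion bound, and Section 4 derives the approximation ratio. The Appendix contains the uncrossing arguments, the applications and a tight example.

\section{The Algorithm and the Main Theorem}

We begin with the two known results between which our theorem lies.

\begin{theorem}[\cite{wgmv}]
For $k=2$, Uncrossable $k$-Set Cover has a polynomial-time 2-approximation.
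\end{theorem}

\begin{theorem}[\cite{trevisan}]\label{thm:trev}
There is a constant $c$ such that, for all sufficiently large $k$, it is NP-hard to approximate $k$-Set Cover within $\ln k-c\ln\ln k$.
\end{theorem}

We assume that $\cF\neq\emptyset$ and that $\cS$ is a cover. Sets with fewer than two elements split nothing and are discarded. For $\cZ\subseteq\cS$, let $\cF(\cZ)$ be the family of cuts that are split by no set of $\cZ$. The inclusion-minimal members of a family are its \emph{cores}. Let $\nu$ be the number of cores of $\cF$.

As in \cite{wgmv}, the family is given by an oracle that returns the cores of $\cF(\cZ)$ for any $\cZ$. In our applications to network design, the oracle is a maximum flow computation. A \emph{fractional cover} is a vector $x\geq 0$ with
\begin{equation}\label{eq:lp}
\sum_{S \text{ splits } A}x_S\geq 1\qquad\text{for all }A\in\cF .
\end{equation}

The first phase of MGR works in rounds $i=1,\dots,m$. Each set $S$ has a counter $c(S)$, and one set $Z_i$ becomes \emph{tight} in round $i$. We write $\cZ_i=\{Z_1,\dots,Z_i\}$. The \emph{moats} of round $i$ are the cores of $\cF(\cZ_{i-1})$, and we denote their family by $\cC_i$. A set is \emph{exposed} in round $i$ if it splits a moat of that round. All exposed counters increase by the same amount $\delta_i$. In the usual primal-dual algorithm, a set splitting $j$ moats would be charged $j\delta_i$ instead.

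The second phase uses the recorded moats. For $\cB\subseteq\cS$, join two moats of $\cC_i$ if some set of $\cB$ meets both. The connected components of the resulting graph are the \emph{$\cB$-groups} of round $i$. Let $n_i(\cB)$ be their number. We define the \emph{potential} of $\cB$ and the \emph{gain} of a set $S$ by
\begin{equation}
\Phi(\cB)=\sum_{i=1}^m\delta_i\,n_i(\cB),\qquad g_{\cB}(S)=\Phi(\cB)-\Phi(\cB\cup\{S\}).
\end{equation}
The moats are never recomputed. Algorithm 1 gives all three phases, and Example~\ref{ex} in the Appendix illustrates them.

\begin{algorithm}
\caption{Moats, Greedy and Reverse Deletion (MGR)}
\begin{algorithmic}
\STATE \COMMENT{\textbf{The Moat-Growing Phase}}
\STATE $i\leftarrow 0$; $\cZ_0\leftarrow\emptyset$; $c(S)\leftarrow 0$ for all $S\in\cS$.
\WHILE{$\cF(\cZ_i)\neq\emptyset$}
\STATE $i\leftarrow i+1$; $\cC_i\leftarrow$ the cores of $\cF(\cZ_{i-1})$.
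\STATE $\cE_i\leftarrow$ the sets of $\cS$ that split a member of $\cC_i$.
\STATE Choose $Z_i\in\cE_i$ minimizing $w(Z_i)-c(Z_i)$, and let $\delta_i$ be the minimum.
\STATE Add $\delta_i$ to $c(S)$ for every $S\in\cE_i$; $\cZ_i\leftarrow\cZ_{i-1}\cup\{Z_i\}$.
\ENDWHILE
\STATE $m\leftarrow i$.
\STATE \COMMENT{\textbf{The Greedy Phase}}
\STATE $\cB\leftarrow\emptyset$.
\WHILE{some $S\in\cS$ has $w(S)<2g_{\cB}(S)$}
\STATE Add to $\cB$ a set of positive gain that minimizes $w(S)/g_{\cB}(S)$.
\ENDWHILE
\STATE \COMMENT{\textbf{The Reverse Deletion Phase}}
\STATE $\cK\leftarrow\cZ_m\setminus\cB$.
\FOR{$i\leftarrow m$ down to 1}
\STATE If $Z_i\in\cK$ and $\cB\cup(\cK\setminus\{Z_i\})$ is a cover, delete $Z_i$ from $\cK$.
\ENDFOR
\RETURN $\cB\cup\cK$.
\end{algorithmic}
\end{algorithm}

Each $\cE_i$ is nonempty because $\cS$ is a cover, and $\cE_i\cap\cZ_{i-1}=\emptyset$ by the definition of the moats. Hence $m\leq|\cS|$. A set of $\cB$ has gain zero, so the greedy phase also has at most $|\cS|$ steps. The algorithm is therefore polynomial, even when $k$ is part of the input. Its output is a cover, because $\cZ_m$ is a cover and every deletion preserves this property. The final counters satisfy
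\begin{equation}\label{eq:counter}
c(S)=\sum_{i:\,S\in\cE_i}\delta_i\leq w(S),\qquad\text{with equality for }S\in\cZ_m .
\end{equation}

Put $\rho_1=2$ and $\rho_j=\ln(j-1)+3+\ln 2$ for $j\geq 2$. For a set $S$, put $k(S)=\min\{|S|,\nu\}$.

\begin{theorem}[Main]\label{thm:main}
For every fractional cover $x$, the cover returned by MGR has weight at most
\[
\sum_{S\in\cS}\rho_{k(S)}\,w(S)\,x_S .
\]
In particular, MGR is a $\rho_{\min\{k,\nu\}}$-approximation for Uncrossable $k$-Set Cover, and the integrality gap of \eqref{eq:lp} is less than $\ln k+3.7$.
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:trev}, the ratio is optimal up to an additive $O(\ln\ln k)$ unless P${}={}$NP. The analysis of MGR is tight up to an additive constant: $\rho_k-H_{k-1}<3.12$, and the ratio of MGR can be as large as $H_{k-1}$ (Appendix Section~\ref{sec:tight}).
\end{remark}

\begin{remark}
The bound charges each set according to its own size. In an instance containing both ordinary edges and large sets, the weight of the edges in the optimum is multiplied by less than $3.7$.
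\end{remark}

In the next theorem, $G=(V,E)$ is a graph of maximum degree $\Delta$ with nonnegative vertex weights. A solution is a vertex set $X$, which may use the edges of $G[X]$. Where there are demand pairs, $t$ is the number of terminals and $r$ is the largest requirement.

\begin{theorem}[Network Design]\label{thm:apps}
The following ratios are achieved in deterministic polynomial time.
\begin{enumerate}
\item[(a)] $\rho_{\min\{\Delta+1,\nu\}}$ for finding a minimum-weight $X$ such that $G[X]$ has an edge across every cut of an uncrossable family on $V$. For node-weighted Steiner forest this is less than $\ln\min\{\Delta,t\}+3.7$.
\item[(b)] $\ln\min\{\Delta,t\}+4.7$ for prize-collecting node-weighted Steiner forest, where a pair may be left disconnected by paying its penalty.
\item[(c)] $r\,(\ln\min\{\Delta,t\}+3.7)$ for node-weighted survivable network design, where each pair requires a given number of edge-disjoint paths.
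\item[(d)] $H_r\,\rho_k$ for survivable network design in hypergraphs with weighted hyperedges of size at most $k$, where each pair requires a given number of hyperedge-disjoint paths.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section 4, and Theorem~\ref{thm:apps} in Appendix Section~\ref{sec:apps}. The main step is the following bound on the last phase. It does not depend on how $\cB$ was chosen.

\begin{theorem}[Completion]\label{thm:comp}
For every $\cB\subseteq\cS$, the reverse deletion phase ends with $w(\cK)\leq 2\Phi(\cB)$.
\end{theorem}

\section{The Reverse Deletion Phase}

We fix an arbitrary collection $\cB$. We first describe the structure of minimal covers. We then count, round by round, the exposed sets that survive the deletion.

\subsection{Cores and Witnesses}

\begin{proposition}\label{prop:core}
For every $\cZ\subseteq\cS$, the family $\cF(\cZ)$ is uncrossable. If $C$ is a core and $A$ is any member of $\cF(\cZ)$, then $C\subseteq A$ or $C\cap A=\emptyset$. The cores are pairwise disjoint, and there are at most $\nu$ of them.
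\end{proposition}

Let $\cG$ be an uncrossable family, and let $\cK'$ be an inclusion-minimal cover of $\cG$. A \emph{witness} for $S\in\cK'$ is a cut $W_S\in\cG$ that is split by $S$ and by no other set of $\cK'$. Every set of $\cK'$ has a witness, by minimality, and different sets have different witnesses.

\begin{proposition}\label{prop:lam}
The witnesses can be chosen so that any two of them are nested or disjoint.
\end{proposition}

Both propositions are the versions for sets of arbitrary size of lemmas in \cite{wgmv}. They are proved in Appendix Section~\ref{sec:uncross}.

Choose witnesses as in Proposition~\ref{prop:lam}. Together with $U$, they form a rooted tree under inclusion, which we call the \emph{witness tree}. Each $S\in\cK'$ corresponds to the tree edge between $W_S$ and its parent. The \emph{home} of an element is the smallest node that contains it.

\begin{proposition}\label{prop:home}
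The home of every element of $S\in\cK'$ is $W_S$ or the parent of $W_S$.
\end{proposition}

\begin{proof}
Let $u\in S$, and let $W\neq W_S$ be a node containing $u$. The set $S$ does not split $W$, so $S\subseteq W$. As $S$ splits $W_S$, the node $W$ meets $W_S$ and is not contained in it. Hence $W$ is a proper ancestor of $W_S$. Conversely, the parent of $W_S$ meets $S$ and is not split by $S$, so it contains $u$. \qed
\end{proof}

Thus a set of any size touches only two nodes of the witness tree. This is why $k$ does not appear in Theorem~\ref{thm:comp}.

\subsection{Counting the Exposed Sets}

Let $\cK$ be the collection left at the end of reverse deletion. Fix a round $i$, and put
\[
\cK_i=\{Z_j\in\cK: j\geq i\},\qquad \cG_i=\cF(\cZ_{i-1}\cup\cB).
\]

\begin{proposition}\label{prop:min}
$\cK_i$ is an inclusion-minimal cover of $\cG_i$.
\end{proposition}

\begin{proof}
The collection $\cB\cup\cK$ is a cover of $\cF$, and $\cK\setminus\cK_i\subseteq\cZ_{i-1}$. So $\cK_i$ covers $\cG_i$.

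Let $Z_j\in\cK_i$. When $Z_j$ was examined, the current cover contained $\cB$, all of $\cZ_{j-1}\supseteq\cZ_{i-1}$, and all of $\cK_i$. Since $Z_j$ was kept, some cut was split by no other set of that cover. This cut belongs to $\cG_i$ and is not split by $\cK_i\setminus\{Z_j\}$. \qed
\end{proof}

By Propositions~\ref{prop:core} and~\ref{prop:min}, we can form the witness tree of $\cK_i$ with respect to $\cG_i$.

\begin{proposition}\label{prop:group}
All elements of all moats in one $\cB$-group of round $i$ have the same home.
\end{proposition}

\begin{proof}
Let $W$ be a witness. Since $W\in\cF(\cZ_{i-1})$, each moat of round $i$ is contained in $W$ or disjoint from it, by Proposition~\ref{prop:core}.

Suppose that $S\in\cB$ meets the moats $C$ and $C'$, and that $C\subseteq W$. Then $S$ meets $W$. No set of $\cB$ splits $W$, so $S\subseteq W$. Therefore $C'$ meets $W$, and $C'\subseteq W$.

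It follows that the union of the moats in a group is contained in $W$ or disjoint from it. This holds for every witness, so all elements of the union lie in the same nodes. \qed
\end{proof}

\begin{proposition}\label{prop:count}
$|\cK\cap\cE_i|\leq 2n_i(\cB)$.
\end{proposition}

\begin{proof}
No set of $\cZ_{i-1}$ is exposed in round $i$, so $\cK\cap\cE_i\subseteq\cK_i$. We may assume that $\cK_i\neq\emptyset$.

Mark the home of each $\cB$-group of round $i$. By Proposition~\ref{prop:group} this is well defined, and at most $n_i(\cB)$ nodes are marked. Every leaf is marked. Indeed, a leaf is a member of $\cF(\cZ_{i-1})$, so it contains a moat, and it is the home of all its elements.

A set $S\in\cK\cap\cE_i$ meets a moat. By Proposition~\ref{prop:home}, its tree edge has a marked end. We count such edges in two classes.
\begin{itemize}
\item The lower end is marked. Each node has at most one edge to a parent, so there are at most $n_i(\cB)$ such edges.
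\item The lower end is unmarked and the upper end is marked. Follow any path from the lower end down to a leaf, and let $M$ be the first marked node on it. The edge is determined by $M$: it is the last edge on the path from $M$ up to its nearest marked proper ancestor. So there are at most $n_i(\cB)$ such edges as well. \qed
\end{itemize}
\end{proof}

\begin{proof}[Theorem~\ref{thm:comp}]
All sets of $\cK$ are tight. By \eqref{eq:counter} and Proposition~\ref{prop:count},
\[
w(\cK)=\sum_{S\in\cK}\ \sum_{i:\,S\in\cE_i}\delta_i=\sum_{i=1}^m\delta_i\,|\cK\cap\cE_i|\leq 2\sum_{i=1}^m\delta_i\,n_i(\cB)=2\Phi(\cB).
\]
\qed
\end{proof}

\section{Analysis of the Algorithm MGR}

Fix a fractional cover $x$. We first show that the potential is small whenever all gains are small.

\begin{lemma}\label{lem:gain}
For every $\cB\subseteq\cS$ and every $S\in\cS$,
\begin{equation}\label{eq:gain}
g_{\cB}(S)\leq (k(S)-1)\,w(S).
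\end{equation}
Moreover,
\begin{equation}\label{eq:pot}
\Phi(\cB)\leq\sum_{S\in\cS}x_S\,\bigl(w(S)+g_{\cB}(S)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $j_i(S)$ be the number of $\cB$-groups of round $i$ that contain a moat met by $S$. Adding $S$ to $\cB$ merges exactly these groups. The moats of a round are disjoint, so a set that meets two of them is exposed. Thus $j_i(S)\leq 1$ for $S\notin\cE_i$, while $j_i(S)\geq 1$ for $S\in\cE_i$. Hence
\begin{equation}\label{eq:gformula}
g_{\cB}(S)=\sum_{i:\,S\in\cE_i}\delta_i\,(j_i(S)-1).
\end{equation}
By Proposition~\ref{prop:core} we have $j_i(S)\leq k(S)$. Now \eqref{eq:gain} follows from \eqref{eq:counter}.

For \eqref{eq:pot}, choose one moat from each $\cB$-group of round $i$, and add the constraints \eqref{eq:lp} of the chosen moats. Only exposed sets occur, and $S$ occurs at most $j_i(S)$ times. Therefore
\[
n_i(\cB)\leq\sum_{S\in\cE_i}x_S\,j_i(S).
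\]
Multiply by $\delta_i$ and sum over $i$. By \eqref{eq:counter} and \eqref{eq:gformula}, the right side becomes $\sum_S x_S\,(c(S)+g_{\cB}(S))$, and $c(S)\leq w(S)$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
Let $\cB_0=\emptyset,\cB_1,\dots,\cB_q=\cB$ be the successive collections of the greedy phase. Suppose that step $p$ adds the set $S_p$. Put
\[
d_p=\Phi(\cB_{p-1})-\Phi(\cB_p),\qquad \lambda_p=w(S_p)/d_p .
\]
Then $0\leq\lambda_p<2$.

For $\lambda\in(0,2]$, let $\cB(\lambda)$ be the first collection in this sequence for which
\begin{equation}\label{eq:price}
w(S)\geq\lambda\,g_{\cB(\lambda)}(S)\qquad\text{for all }S\in\cS .
\end{equation}
It exists because the last collection satisfies the condition.

If $\lambda\leq\lambda_p$, then $\cB_{p-1}$ satisfies the condition by the greedy rule, so step $p$ takes place after $\cB(\lambda)$ is reached. Consequently
\[
\Phi(\cB(\lambda))\geq\Phi(\cB)+\sum_{p:\,\lambda_p\geq\lambda}d_p .
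\]
Integrating over $\lambda$ and applying Theorem~\ref{thm:comp}, we obtain
\begin{equation}\label{eq:int}
\int_0^2\Phi(\cB(\lambda))\,d\lambda\ \geq\ 2\Phi(\cB)+\sum_{p=1}^q\lambda_pd_p\ \geq\ w(\cK)+w(\cB).
\end{equation}

On the other hand, Lemma~\ref{lem:gain} and \eqref{eq:price} give
\[
\Phi(\cB(\lambda))\leq\sum_{S\in\cS}x_S\,w(S)\Bigl(1+\min\Bigl\{k(S)-1,\frac1\lambda\Bigr\}\Bigr).
\]
For $j\geq 2$,
\[
\int_0^2\Bigl(1+\min\Bigl\{j-1,\frac1\lambda\Bigr\}\Bigr)d\lambda=2+1+\int_{1/(j-1)}^2\frac{d\lambda}{\lambda}=3+\ln(2(j-1))=\rho_j .
\]
For $j=1$ the integral equals $2=\rho_1$. Together with \eqref{eq:int}, this proves the bound. The remaining statements follow because $\rho_j$ is increasing in $j$, and the indicator vector of an optimal cover is a fractional cover. \qed
\end{proof}

\newpage
\section*{Appendix}

\section{Comparison with Earlier Ratios}

\begin{table}
\caption{Approximation ratios. Here $D=\min\{\Delta,t\}$ and $n=|V|$.}\label{tab}
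\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Problem & Earlier & This paper\\
\hline
Hypergraph Steiner forest & $k$ \cite{zni}, $O(\log t)$ \cite{kr} & $\ln\min\{k,t\}+3.7$\\
Hypergraph survivable network & $kH_r$ \cite{zni}, $O(k)$ \cite{cr} & $H_r(\ln k+3.7)$\\
Node-weighted Steiner forest & $1.6103\ln t$ \cite{gk} & $\ln D+3.7$\\
\quad with penalties & $O(\log t)$ \cite{bhl} & $\ln D+4.7$\\
Node-weighted uncrossable family & $3H_n$ \cite{nutov} & $\ln\Delta+3.7$\\
Node-weighted survivable network & $O(r\log t)$ \cite{nutov} & $r(\ln D+3.7)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Sections 2 and 3.1}

\subsection{Example 1}

\begin{example}[The role of the greedy phase]\label{ex}
Let $U=\{u_1,\dots,u_k,o\}$, and let the cuts be $\{u_1\},\dots,\{u_k\}$. There are $k$ sets $\{u_j,o\}$ of weight 1, and one set $S^*=\{u_1,\dots,u_k\}$ of weight $1+\epsilon$, where $0<\epsilon<1$.

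The first round has $\delta_1=1$, and all later rounds have $\delta_i=0$. Only the small sets become tight. Reverse deletion alone would therefore return a cover of weight $k$.

We have $\Phi(\emptyset)=k$ and $\Phi(\{S^*\})=1$, while the small sets have gain zero. The greedy phase buys $S^*$, and reverse deletion then removes all the small sets.
\end{example}

\subsection{Proofs in Section 3.1}\label{sec:uncross}

We use one fact in both proofs. If a set splits neither $A$ nor $B$, then it lies in one of the four regions determined by $A$ and $B$. It therefore splits none of $A\cap B$, $A\cup B$, $A\setminus B$ and $B\setminus A$.

\begin{proof}[Proposition~\ref{prop:core}]
By this fact, $\cF(\cZ)$ inherits uncrossability from $\cF$. Hence $C\cap A$ or $C\setminus A$ is a member of $\cF(\cZ)$. By minimality that member equals $C$, which gives $C\subseteq A$ or $C\cap A=\emptyset$. In particular, distinct cores are disjoint. Each core of $\cF(\cZ)$ belongs to $\cF$ and thus contains a core of $\cF$. So there are at most $\nu$ of them. \qed
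\end{proof}

\begin{proof}[Proposition~\ref{prop:lam}]
Choose the witnesses to minimize $\sum_S|W_S|$ and, subject to this, to maximize $\sum_S|W_S|^2$. Suppose that $W_S$ and $W_T$ are neither nested nor disjoint. One of the two pairs
\[
(W_S\cap W_T,\ W_S\cup W_T),\qquad (W_S\setminus W_T,\ W_T\setminus W_S)
\]
consists of members of $\cG$. Call it $(X,Y)$. No set of $\cK'\setminus\{S,T\}$ splits $X$ or $Y$.

The set $S$ does not split $W_T$. If $S\subseteq W_T$, then $S$ splits neither $W_S\cup W_T$ nor $W_S\setminus W_T$. If $S\cap W_T=\emptyset$, then $S$ splits neither $W_S\cap W_T$ nor $W_T\setminus W_S$. In both cases $S$ splits at most one of $X$ and $Y$. The same holds for $T$.

Since $\cK'$ covers $\cG$, both $X$ and $Y$ are split. So one of them is a witness for $S$, and the other is a witness for $T$. Use them in place of $W_S$ and $W_T$. For the second pair, the sum of the sizes decreases. For the first pair, that sum is unchanged and the sum of the squares increases. Either outcome contradicts the choice of the witnesses. \qed
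\end{proof}

\section{Proof of Theorem~\ref{thm:apps}}\label{sec:apps}

\subsection{Families of Deficient Cuts}

Given integer requirements $r(u,v)\geq 0$, let $f(A)$ be the largest requirement of a pair separated by $A$, or 0 if there is no such pair. For a collection $\cH$ of sets, let $d_{\cH}(A)$ be the number of its members that split $A$. By Menger's theorem, $\cH$ meets all requirements if and only if $d_{\cH}\geq f$. The next lemma is standard \cite{ggpstw,zni}.

\begin{lemma}\label{lem:def}
Let $q\geq 1$, and suppose that $f(A)-d_{\cH}(A)\leq q$ for all $A$. Then the family $\{A: f(A)-d_{\cH}(A)=q\}$ is uncrossable, and its oracle can be implemented in polynomial time.
\end{lemma}

\begin{proof}
The function $f$ is skew-supermodular \cite{ggpstw}: for all $A$ and $B$,
\[
f(A)+f(B)\leq\max\{f(A\cap B)+f(A\cup B),\ f(A\setminus B)+f(B\setminus A)\}.
\]
The function $d_{\cH}$ is symmetric and submodular. Hence $d_{\cH}(A)+d_{\cH}(B)$ is at least the corresponding sum for each of the two pairs. If $A$ and $B$ belong to the family, then the values of $f-d_{\cH}$ on one of the pairs add up to at least $2q$. Both values must equal $q$.

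To answer a query $\cZ$, give capacity 1 to the sets of $\cH$ and infinite capacity to those of $\cZ$. Every cut separating $u$ from $v$ has capacity at least $r(u,v)-q$. The members of the family that are not split by $\cZ$ are exactly the cuts attaining this bound for some pair. For each ordered pair $(u,v)$, a maximum flow computation in the incidence network finds the smallest such cut containing $u$ and not $v$, if there is one. The cores are the minimal sets among those found. \qed
\end{proof}

The Steiner forest problem is the case $\cH=\emptyset$, $q=1$, with requirements in $\{0,1\}$. Every member of a family in Lemma~\ref{lem:def} contains a terminal, so $\nu\leq t$.

\subsection{The Four Ratios}

\begin{proof}[Part (a)]
Take $U=V\cup E$. For each vertex $v$, let $S_v$ consist of $v$ and its incident edges, and give $S_v$ the weight of $v$. Then $|S_v|\leq\Delta+1$. Let
\[
\cF'=\{A'\subseteq U: A'\cap V\in\cF\}.
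\]
This family is uncrossable, because intersecting with $V$ commutes with intersection, union and difference.

Fix $X\subseteq V$ and $A\in\cF$. Suppose first that $G[X]$ has an edge $e=uv$ with $u\in A$ and $v\notin A$. Then every $A'$ with $A'\cap V=A$ is split: by $S_v$ if $e\in A'$, and by $S_u$ otherwise.

Suppose next that there is no such edge. Let $A'$ consist of $A$ and all edges incident with $A\cap X$. Then $S_v\subseteq A'$ for $v\in X\cap A$, and $S_v\cap A'=\emptyset$ for $v\in X\setminus A$. So $A'$ is not split by $\{S_v:v\in X\}$, and it is the smallest unsplit set whose intersection with $V$ is $A$.

Thus $X$ is feasible if and only if $\{S_v:v\in X\}$ covers $\cF'$. The cores of the unsplit part of $\cF'$ are obtained, as above, from the minimal cuts of $\cF$ not crossed by $G[X]$. This provides the oracle and shows that $\cF'$ has $\nu$ cores. Theorem~\ref{thm:main} now gives the ratio. For Steiner forest, note that $\rho_{\min\{\Delta+1,t\}}<\ln\min\{\Delta,t\}+3.7$. \qed
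\end{proof}

\begin{proof}[Part (b)]
Use the sets $S_v$ of part (a). Let $\pi_p$ be the penalty of the pair $p$, and put $\rho=\rho_{\min\{\Delta+1,t\}}$. Solve the relaxation
\[
\min\ \sum_S w(S)x_S+\sum_p\pi_pz_p
\]
subject to $x,z\geq 0$ and
\[
\sum_{S\text{ splits }A}x_S+z_p\geq 1\qquad\text{whenever }A\subseteq U\text{ separates }p .
\]
Separation is a minimum cut problem, so this takes polynomial time.

Pay the penalty of every pair with $z_p\geq 1/(\rho+1)$. This costs at most $(\rho+1)\sum_p\pi_pz_p$. For the remaining pairs, $\frac{\rho+1}{\rho}x$ is a fractional cover. By Theorem~\ref{thm:main}, MGR connects them with weight at most $(\rho+1)\sum_Sw(S)x_S$. The ratio is at most $\rho+1$. \qed
\end{proof}

\begin{proof}[Part (c)]
We augment in stages $p=1,\dots,r$, as in \cite{wgmv,nutov}. Before stage $p$, the chosen edge set $\cH$ meets the requirements $\min\{r(u,v),p-1\}$. Apply Lemma~\ref{lem:def} with $q=1$ to the requirements $\min\{r(u,v),p\}$.

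An optimal solution induces at least $p$ edges across each deficient cut, and only $p-1$ edges of $\cH$ cross that cut. Its vertex set is therefore feasible for the instance of part (a) in the graph $(V,E\setminus\cH)$. Solve this instance, and add to $\cH$ the edges induced by the returned vertices.

Each stage costs at most $\rho_{\min\{\Delta+1,t\}}$ times the optimum. The union of the $r$ vertex sets is feasible. \qed
\end{proof}

\begin{proof}[Part (d)]
We use the reverse augmentation of \cite{ggpstw}, with stages $q=r,\dots,1$. Before stage $q$, the chosen collection $\cH$ satisfies $f-d_{\cH}\leq q$. Run MGR on the family of Lemma~\ref{lem:def}, with the hyperedges outside $\cH$, and add its output to $\cH$. Afterwards $f-d_{\cH}\leq q-1$.

Each cut of this family is split by at least $q$ hyperedges of an optimal solution that lie outside $\cH$. Giving these hyperedges the value $1/q$ yields a fractional cover. So stage $q$ costs at most $\rho_k/q$ times the optimum. Summing over $q$ gives $H_r\rho_k$. \qed
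\end{proof}

\section{Tightness}\label{sec:tight}

\subsection{Hardness for Node-Weighted Steiner Forest}

We recall the usual reduction from Set Cover, in a form with bounded degrees. Create a vertex of weight 1 for each set. For each element, create a path of weight-zero vertices, with one vertex attached to each set containing that element. Create one more such path, with one vertex attached to each set. Require an end of every element path to be connected to an end of this last path.

A choice of set vertices, together with the weight-zero vertices, is feasible exactly when the chosen sets cover all elements. If the sets have size at most $k$, where $k\geq 2$, the maximum degree is at most $k+1$. By Theorem~\ref{thm:trev}, a ratio of $\ln\Delta-O(\ln\ln\Delta)$ is NP-hard to reach.

The number of terminals is one more than the number of elements. Set Cover on $N$ elements is NP-hard to approximate within $(1-\epsilon)\ln N$ for every fixed $\epsilon>0$ \cite{ds}. Hence the leading constant in Theorem~\ref{thm:apps}(a) is optimal in terms of $t$ as well.

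\subsection{Tight Example of MGR}

We adapt the tight example for the greedy algorithm \cite{johnson}. Let $N$ be divisible by $(k-1)!$. The elements are $z$ and $u_{a,j}$ for $1\leq a\leq N$ and $1\leq j\leq k-1$. All singletons are cuts, and all sets have weight 1. There are two kinds of sets.
\begin{itemize}
\item For each $a$, there is a \emph{row set} $\{z,u_{a,1},\dots,u_{a,k-1}\}$.
\item For each $j$, the column $\{u_{1,j},\dots,u_{N,j}\}$ is partitioned into blocks of size $j$. Each block, together with $z$, is a \emph{column set}.
\end{itemize}
The row sets form a cover of weight $N$.

Every set is exposed in the first round, so $\delta_1=1$ and all later $\delta_i$ are zero. The gain of a set is thus the number of its elements that are not yet in the group of $z$.

Suppose that all column sets of the columns larger than $j$, and some of those of column $j$, have been bought. Then every set has gain at most $j$, and each remaining set of column $j$ has gain exactly $j$. With ties broken in favor of column sets, the greedy phase buys all of them. Their weight is $\sum_{j=1}^{k-1}N/j=NH_{k-1}$, so the ratio of MGR on this instance is at least $H_{k-1}$.

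\end{document}
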